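\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of bubble-sheet quantization]{A short proof of the bubble-sheet quantization theorem in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Haslhofer proved that an ancient noncollapsed mean curvature flow in $\R^4$ that is asymptotic to a bubble-sheet deviates from it, to leading order, by a quadratic polynomial whose matrix is constant in time and has quantized eigenvalues. We give a short proof of this theorem. The only results about such flows that we quote are their convexity and the local curvature estimate of Haslhofer-Kleiner. We need no Lojasiewicz inequality, shrinker barriers, symmetry improvement, Merle-Zaag alternative or time-dependent gauge.
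\end{abstract}

\maketitle

\section{Introduction}

Singularities of mean-convex mean curvature flow are modelled on ancient noncollapsed flows. These are mean-convex flows $M_t=\partial K_t$, defined for all $t\ll 0$, for which there is an $\alpha>0$ such that each $P\in M_t$ is touched from both sides by balls of radius $\alpha/H(P)$. In $\R^4$, the hardest case in their classification is the one where the tangent flow at $-\infty$ is a bubble-sheet:
\begin{equation}\label{tangent}
\lim_{\lambda\to 0}\lambda M_{\lambda^{-2}t}=\R^2\times S^1(\sqrt{2|t|}).
\end{equation}
In this case the renormalized flow $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ converges for $\tau\to-\infty$ to $\Gamma=\R^2\times S^1(\sqrt2)$. On larger and larger balls it is therefore the outward normal graph of a function $u(y,\vartheta,\tau)$ over $\Gamma$. The following theorem identifies the leading term of $u$.

\begin{theorem}[bubble-sheet quantization, Du-Haslhofer \cite{DH23}]\label{main}
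Let $M_t$ be an ancient noncollapsed mean curvature flow in $\R^4$ that satisfies \eqref{tangent}. Then there is a constant symmetric $2\times2$-matrix $Q$, with eigenvalues in $\{0,-1/\sqrt8\}$, such that
\begin{equation}
\lim_{\tau\to-\infty}\big\|\,|\tau|u(y,\vartheta,\tau)-y^\top Qy+2\tr(Q)\,\big\|_{C^k(B_R)}=0
\end{equation}
for every $R<\infty$ and every integer $k\geq 0$.
\end{theorem}

The constancy of $Q$ is the key to excluding flows that rotate within the $\R^2$-factor, see \cite{DH23}. Our purpose is to give a short and direct proof of Theorem \ref{main}.

The original proof is spread over the two papers \cite{DH24,DH23}. It obtains a graphical radius from the Lojasiewicz inequality of Colding-Minicozzi \cite{CM} and barriers built from the shrinkers in \cite{ADS}. It then removes the $\vartheta$-dependence by symmetry improvement in the style of Brendle-Choi \cite{BC}, selects the dominant mode by a quantitative form of the Merle-Zaag lemma \cite{MZ}, and analyzes the resulting ODEs. Du-Zhu \cite{DZ} extended this scheme to all dimensions and removed the noncollapsing assumption. An independent proof in that generality, with expansions to arbitrary order, is due to Bamler-Lai \cite{BL}. It rests on their PDE-ODI principle, which is applied to a flow modified by time-dependent Euclidean motions. The recent streamlined classification arguments of Choi-Haslhofer \cite{CH} take the quantization theorem as an input. We do not aim at the generality of \cite{DZ,BL}, and we use none of the results in this paragraph.

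\bigskip

To outline the argument, suppose that on a fixed ball and during a long time interval the flow is $a$-close to some cylinder, whose axis may be tilted. Comparing two explicit polynomials by the maximum principle, we extend the closeness to the ball of radius $\log(1/a)$. On this ball cutoff errors are negligible, and Duhamel's formula shows that $u$ is almost neutral. The neutral part consists of a bending matrix $A$ and a tilt matrix $G$, and we find
\[
\dot A=-\sqrt8A^2+O(a^{5/2}),\qquad \dot G=O(a^{5/2}).
\]
Now, a solution of the Riccati equation that survives on an interval of length $T$ has size $O(1/T)$ in the middle, and an almost constant tilt is removed by choosing a better cylinder. Doubling $T$ repeatedly, we get the sharp rate $u=O(|\tau|^{-1})$. This upper bound already makes the errors integrable, so we need no lower bound and no case distinction. Finally, one monotone quantity shows that $\sqrt8\,\tau A$ converges to an orthogonal projection, which gives quantization and constancy at once.

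Several ingredients have precedents. The reduction to a matrix Riccati equation goes back to Filippas-Liu \cite{FL} for semilinear heat equations, and in the present setting is from \cite{DH24,DH23,DZ}; see Sun-Xue \cite{SX} for the analogue forwards in time. Our Lemma \ref{growth} is a pointwise variant of the non-concentration estimate of Sun-Wang-Xue \cite{SWX}, which is also used by Sz\'ekelyhidi \cite{Sz}. Alternating between extension and improvement, and tying the cutoff radius to the size of the deviation, are ideas from \cite{CIM,CM} that also appear in \cite{BL}. Updating the model at each step of an iteration is classical \cite{AA}, and Ghosh \cite{Gh} combined it with non-concentration to reprove uniqueness of cylindrical tangent flows. The simplification here comes mainly from running the iteration on time intervals of length comparable to $1/a$, on each of which the cylinder and the cutoff stay fixed.

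\bigskip

\section{The proof}

Let $M_t=\partial K_t$ be as in Theorem \ref{main}, and write $\bar M_\tau=\partial\bar K_\tau$. We quote two facts about ancient noncollapsed flows from Haslhofer-Kleiner \cite[Theorems 1.14 and 1.8]{HK}. First, up to the extinction time the domains $K_t$ are smooth and convex. Second, there are $\kappa>0$ and $C_j<\infty$, depending only on $\alpha$, such that for $P\in M_t$ and $s>0$ the second fundamental form satisfies
\begin{equation}\label{curv}
H(P)\leq s^{-1}\quad\Longrightarrow\quad |\nabla^j\mathrm{II}|\leq C_js^{-j-1}\ \text{ on } M_t\cap B_{\kappa s}(P).
\end{equation}
By scaling, both facts hold for $\bar M_\tau$ as well. Below, the constants $C$ and the meaning of ``$a$ small'' depend only on $\alpha$. Any further dependence is shown by subscripts.

The convex sets $\bar K_\tau$ converge to the solid cylinder around $V_\ast=\R^2\times\{0\}$. Hence, writing $X=(y,x)\in\R^2\times\R^2$, we can fix $\tau_0$ such that for $\tau\leq\tau_0$ we have
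\begin{equation}\label{start}
B_1\subset\bar K_\tau,\qquad \bar K_\tau\cap\{|X|=3,\ |y|\leq|x|\}=\emptyset .
\end{equation}
For any $2$-dimensional linear subspace $V\subset\R^4$ we set
\[
f_V(X)=\dist(X,V)^2-2,\qquad d_V(\tau)=\max\{|f_V(X)|:X\in\bar M_\tau,\ |X|\leq21\}.
\]
In particular, $d_{V_\ast}(\tau)\to0$ as $\tau\to-\infty$. Let $|V-W|$ be the norm of the difference of the orthogonal projections to $V$ and $W$. Then for $\tau\leq\tau_0$ we have
\begin{equation}\label{planes}
d_W(\tau)\leq d_V(\tau)+C|V-W|,\qquad |V-W|\leq C\big(d_V(\tau)+d_W(\tau)\big).
\end{equation}
Indeed, $f_W-f_V$ is the quadratic form of this difference, which gives the first inequality. For the second, note that by \eqref{start} each ray from the origin in the cone $\{|y|\leq|x|\}$ meets $\bar M_\tau$ at a distance between $1$ and $3$, and that a quadratic form is controlled by its values on the unit vectors of this cone.

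In the next three statements we assume that for some $V$ and some small $a>0$ we have
\begin{equation}\label{hyp}
d_V\leq a\quad\text{on }[\tau_1,\tau_2]\subset(-\infty,\tau_0].
\end{equation}
We abbreviate $\rho=\log(1/a)$, and use orthonormal coordinates $X=(y,x)\in V\times V^\perp$, with $x=r\omega$ and $\omega=(\cos\vartheta,\sin\vartheta)$.

\begin{lemma}[polynomial growth]\label{growth}
If \eqref{hyp} holds, then for $\tau\in[\tau_1+\rho,\tau_2]$ we have $|f_V|\leq2a(1+|X|)^{10}$ on all of $\bar M_\tau$.
\end{lemma}

\begin{proof}
Parametrize the renormalized flow by $\partial_\tau X=\Delta X+\frac12X$, and let $\Box=\partial_\tau-\Delta$. Any function $\varphi$ on $\R^4$ satisfies $\Box\varphi=\frac12X\cdot D\varphi-\tr_{T\bar M_\tau}D^2\varphi$. For $f=f_V=|x|^2-2$, writing the unit normal as $\nu=(\nu_y,\nu_x)$, we get
\[
\Box f=f-2|\nu_y|^2,\qquad |\nabla f|^2=4|x|^2-4(x\cdot\nu_x)^2\geq4(f+2)|\nu_y|^2 .
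\]
It follows that
\[
\Box f^2\leq2f^2-4(3f+4)|\nu_y|^2\leq7f^2,
\]
since the term $-4(3f+4)$ is positive only if $-2\leq f<-\frac43$, and in that case it is at most $8\leq5f^2$. On the other hand, $\Box|X|^2=|X|^2-6$ and $|\nabla|X|^2|^2\leq4|X|^2$ yield
\[
\Box|X|^{20}\geq10|X|^{20}-420|X|^{18}\geq9|X|^{20}\qquad\text{for }|X|\geq21.
\]
Thus, on $\{|X|\geq21\}$ the function
\[
F=f^2-\big(a^2+e^{-2(\tau-\tau_1)}\big)|X|^{20}
\]
satisfies $\Box F\leq7F$. Since $f^2\leq|X|^4$ in this region, $F$ is negative at time $\tau_1$, and also for large $|X|$, uniformly in time. By \eqref{hyp} it is negative for $|X|=21$. Hence $F\leq0$ by the maximum principle. As $e^{-2(\tau-\tau_1)}\leq a^2$ for $\tau\geq\tau_1+\rho$, this proves the assertion for $|X|\geq21$. For $|X|\leq21$ it holds by \eqref{hyp}.
\end{proof}

\begin{lemma}[graphical estimate]\label{graph}
If \eqref{hyp} holds, then for $\tau\in[\tau_1+\rho,\tau_2]$ the set $\bar M_\tau\cap\{|y|\leq2\rho\}$ is a smooth graph $r=\sqrt2+u(y,\vartheta,\tau)$, and $|\nabla^ju|\leq C_ja^{9/10}$ for all $j\geq0$.
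\end{lemma}

\begin{proof}
Set $\eps=2a(1+5\rho)^{10}$. By Lemma \ref{growth} (polynomial growth), $\bar M_\tau$ misses the two connected sets $B_{5\rho}\cap\{r<\sqrt2-\eps\}$ and $B_{5\rho}\cap\{r>\sqrt2+\eps\}$. The first one contains the origin, so it lies in $\bar K_\tau$. The second one lies outside $\bar K_\tau$, since otherwise convexity would give $\bar B_3\subset\bar K_\tau$, contrary to \eqref{start}.

Let $|y|\leq3\rho$. The convex set $\bar K_\tau$ contains the unit ball around $(y,0)$. So each ray $\{(y,r\omega):r>0\}$ meets $\bar M_\tau$ in exactly one point $X$, and there the outer normal satisfies $(X-(y,0))\cdot\nu\geq1$. This defines a smooth function $u$ with $|u|\leq\eps$ and $|\nabla u|\leq C$.

To bound the curvature at $X$, consider $Z=(y,(\sqrt2-1)\omega)\in\bar K_\tau$, and let $P$ be a point of $\bar M_\tau$ nearest to $Z$. Then $|P-Z|\leq1+\eps$, and $P$ is $\eps$-close to the cylinder $\{r=\sqrt2\}$. The distance from $Z$ to this cylinder equals $1$, and is attained only at $(y,\sqrt2\omega)$. Hence $|P-Z|\geq1-\eps$, and $|P-X|<\kappa/4$ for $a$ small. Since the ball of radius $|P-Z|$ around $Z$ touches $\bar M_\tau$ at $P$ from the inside, we have $H(P)\leq4$. Thus \eqref{curv} bounds $\mathrm{II}$ and all its derivatives at $X$.

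Together with the gradient bound, this gives $|\nabla^ju|\leq C_j$ for $|y|\leq3\rho$ and all $j$. Interpolating with $|u|\leq\eps$ on unit balls, we conclude that $|\nabla^ju|\leq C_j\eps^{19/20}\leq C_ja^{9/10}$ for $|y|\leq2\rho$.
\end{proof}

Next, we expand the evolution equation. The normal velocity of $\bar M_\tau$ is $-H+\frac12X\cdot\nu$. For a graph $r=r(y,\vartheta,\tau)$ this reads
\begin{multline*}
r_\tau=\Delta_yr+\frac{r_{\vartheta\vartheta}}{r^2}-\frac1r+\frac12(r-y\cdot\nabla_yr)\\
-\frac{r^{-3}r_\vartheta^2+r_ir_jr_{ij}+2r^{-2}r_ir_\vartheta r_{i\vartheta}+r^{-4}r_\vartheta^2r_{\vartheta\vartheta}}{1+|\nabla_yr|^2+r^{-2}r_\vartheta^2},
\end{multline*}
where the indices $i,j$ denote $y$-derivatives and are summed. Substituting $r=\sqrt2+u$, we obtain
\begin{equation}\label{pde}
u_\tau=\cL u+N(u,u)+O\big(|u|^3+|\nabla u|^3+|\nabla^2u|^3\big),
\end{equation}
where $\cL=\Delta_y-\frac12y\cdot\nabla_y+\frac12\partial_\vartheta^2+1$, and $N$ is the symmetric bilinear form
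\[
N(v,w)=-\tfrac1{\sqrt8}\big(vw+v_\vartheta w_\vartheta+vw_{\vartheta\vartheta}+wv_{\vartheta\vartheta}\big).
\]
The operator $\cL$ is self-adjoint on $L^2(e^{-|y|^2/4}dy\,d\vartheta)$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. It is diagonalized by the products of Hermite polynomials of degree $j$ with $\cos m\vartheta$ and $\sin m\vartheta$, which have eigenvalue $1-\frac12(j+m^2)$. So its nonzero eigenvalues have modulus at least $\frac12$, and its kernel consists of the functions $q_A+\ell_G$, where
\[
q_A=y^\top Ay-2\tr(A),\qquad \ell_G=\omega\cdot Gy.
\]
Here $A$ and $G$ are $2\times2$-matrices, and $A$ is symmetric. Let $\cP_0$ and $\cP_\pm$ be the orthogonal projections to the kernel and to the positive and negative spectral subspaces. We will use the identity
\begin{equation}\label{algebra}
\cP_0N(q_A+\ell_G,q_A+\ell_G)=-\sqrt8\,q_{A^2}.
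\end{equation}
To check it, write $q=q_A$ and $\ell=\ell_G$. Since $q_\vartheta=0$ and $\ell_{\vartheta\vartheta}=-\ell$, the mixed terms cancel, and
\[
-\sqrt8\,N(q+\ell,q+\ell)=q^2+\ell_\vartheta^2-\ell^2 .
\]
The function $\ell_\vartheta^2-\ell^2$ involves only $\cos2\vartheta$ and $\sin2\vartheta$, so $\cP_0$ annihilates it. To compute $\cP_0q^2$, rotate $y$ so that $A$ is diagonal. The product $(y_1^2-2)(y_2^2-2)$ is a Hermite polynomial of degree $4$, and
\[
(y_i^2-2)^2=(y_i^4-12y_i^2+12)+8(y_i^2-2)+8
\]
is the Hermite expansion of the remaining terms. Hence $\cP_0q^2=8q_{A^2}$, which gives \eqref{algebra}.

\begin{proposition}[spectral ODEs]\label{odes}
If \eqref{hyp} holds, then on $[\tau_1+3\rho,\tau_2-2\rho]$ there are $C^1$ matrix functions $A=A^\top$ and $G$, with $|A|+|G|\leq Ca^{9/10}$, such that
\begin{equation}\label{ode}
|\dot A+\sqrt8A^2|+|\dot G|\leq Ca^{5/2},
\end{equation}
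and such that for all $k$ and all $1\leq R\leq\rho$ we have
\begin{equation}\label{approx}
\|u-q_A-\ell_G\|_{C^k(\{|y|\leq R\})}\leq C_{k,R}\,a^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\tau\in[\tau_1+\rho,\tau_2]$ set $\hat u=\chi(|y|/\rho)u$, and define $E$ by
\[
(\partial_\tau-\cL)\hat u=N(\hat u,\hat u)+E .
\]
By \eqref{pde} and Lemma \ref{graph} (graphical estimate), we have $|E|\leq Ca^{27/10}$ for $|y|\leq\rho$, and $|E|\leq C$ everywhere. The indicator function of $\{|y|\geq\rho\}$ has norm $Ce^{-\rho^2/8}\leq Ca^3$. Therefore,
\[
\|\hat u\|\leq Ca^{9/10},\qquad\|N(\hat u,\hat u)\|\leq Ca^{9/5},\qquad\|E\|\leq Ca^{27/10}.
\]
Define $A$ and $G$ by $p:=\cP_0\hat u=q_A+\ell_G$. Then $|A|+|G|\leq Ca^{9/10}$.

The remainder $w=\hat u-p$ is the sum of $w_\pm=\cP_\pm\hat u$, and we have $\|(\partial_\tau-\cL)w_\pm\|\leq Ca^{9/5}$. Given $\tau\in[\tau_1+3\rho,\tau_2-2\rho]$, apply Duhamel's formula to $w_-$ forwards from time $\tau-2\rho$, and to $w_+$ backwards from time $\tau+2\rho$. Thanks to the spectral gap, this yields
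\begin{equation}\label{west}
\|w(\tau)\|\leq Ce^{-\rho}a^{9/10}+Ca^{9/5}\int_0^{2\rho}e^{-s/2}\,ds\leq Ca^{9/5}.
\end{equation}
Since all spatial derivatives of $w$ are bounded on $\{|y|\leq R\}$, interpolation gives \eqref{approx}.

Finally, we have
\[
\dot p=\cP_0N(p,p)+\cP_0N(w,\hat u+p)+\cP_0E .
\]
To estimate the middle term, pair it with a unit vector $\psi\in\ker\cL$, and integrate by parts in $\vartheta$ to remove all derivatives from $w$. Using Lemma \ref{graph} and \eqref{west}, we get
\[
|\langle N(w,\hat u+p),\psi\rangle|\leq Ca^{9/10}\big\langle|w|,(1+|y|)^4\big\rangle\leq Ca^{27/10}.
\]
In view of \eqref{algebra}, this proves \eqref{ode}.
\end{proof}

We now iterate this estimate on longer and longer time intervals.

\begin{proposition}[sharp decay]\label{decay}
For $\tau\ll0$ we have $d_{V_\ast}(\tau)\leq C/|\tau|$.
\end{proposition}

\begin{proof}
For a compact interval $I\subset(-\infty,\tau_0]$ set $\delta(I)=\min_V\sup_{\tau\in I}d_V(\tau)$. By \eqref{planes}, if $I$ and $J$ have a point in common, then
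\begin{equation}\label{union}
\delta(I\cup J)\leq C\big(\delta(I)+\delta(J)\big).
\end{equation}
We will choose constants $\Lambda$, $T_0=T_0(\Lambda)$ and $\tau_\ast\leq\tau_0$, in this order, and show by induction that for $T=T_j:=2^jT_0$ we have
\begin{equation}\label{induction}
\delta(I)\leq\Lambda/T\quad\text{for all }I\subset(-\infty,\tau_\ast-T]\text{ of length }T.
\end{equation}
Whatever $\Lambda$ and $T_0$ are, the case $j=0$ holds for $\tau_\ast$ negative enough, because $d_{V_\ast}\to0$.

Assume \eqref{induction} for some $T=T_j$, and set $a=\Lambda/T$. Taking $T_0$ large, we can arrange that $a$ is small and that
\begin{equation}\label{large}
3\rho\leq T/8,\qquad a^{5/4}+Ta^{5/2}\leq1/T .
\end{equation}
Let $J\subset(-\infty,\tau_\ast-2T]$ be an interval of length $T/2$. By \eqref{induction}, the hypothesis \eqref{hyp} holds for some $V$ on the concentric interval of length $T$. So Proposition \ref{odes} (spectral ODEs) provides $A$ and $G$ on the $T/8$-neighborhood of $J$.

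For any unit vector $e$, the function $\varphi=e^\top Ae$ satisfies $\dot\varphi\leq-\sqrt8\varphi^2+Ca^{5/2}$. Hence $\dot\varphi\leq-\varphi^2$ whenever $|\varphi|\geq Ca^{5/4}$. If we had $|\varphi|>8/T+Ca^{5/4}$ at some point of $J$, then $\varphi$ would blow up within time $T/8$, forwards if $\varphi<0$ and backwards if $\varphi>0$. This is impossible. So, fixing any $\bar\tau\in J$, and using \eqref{ode} and \eqref{large}, we get
\[
|A|+|G-G(\bar\tau)|\leq C/T\quad\text{on }J .
\]
Now consider the tilted plane $W=\{(y,G(\bar\tau)y):y\in V\}$. For $|X|\leq21$ we have $f_W=|x|^2-2-2x\cdot G(\bar\tau)y+O(|G(\bar\tau)|^2)$. Inserting $x=(\sqrt2+u)\omega$, and using \eqref{approx}, we infer that on $\bar M_\tau\cap\{|X|\leq21\}$ for $\tau\in J$ we have
\[
f_W=\sqrt8\,(u-\ell_{G(\bar\tau)})+O(a^{9/5})=\sqrt8\,(q_A+\ell_{G-G(\bar\tau)})+O(a^{3/2}).
\]
Thus $\delta(J)\leq C/T$. Any interval $I\subset(-\infty,\tau_\ast-2T]$ of length $2T$ is a union of four consecutive intervals like $J$. So \eqref{union} gives $\delta(I)\leq C'/T$, where $C'$ does not depend on $\Lambda$. Choosing $\Lambda=2C'$ closes the induction.

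To conclude, let $V_j$ be an optimal plane for $I_j=[\tau_\ast-2T_j,\tau_\ast-T_j]$. Consecutive intervals share an endpoint, so \eqref{planes} and \eqref{induction} give $|V_j-V_{j+1}|\leq C/T_j$. Moreover, $V_j\to V_\ast$ by \eqref{planes}. Summing the geometric series, we obtain $|V_j-V_\ast|\leq C/T_j$. Hence $d_{V_\ast}\leq C/T_j$ on $I_j$, which proves the proposition.
\end{proof}

The last ingredient is an elementary fact about matrices.

\begin{lemma}[convergence to a projection]\label{matrix}
Let $S(s)$, $s\geq s_0$, be a bounded $C^1$ family of symmetric $2\times2$-matrices with $S'=S-S^2+E$, where $\int_{s_0}^\infty|E|\,ds<\infty$. Then, as $s\to\infty$, the matrix $S(s)$ converges to an orthogonal projection.
\end{lemma}

\begin{proof}
For $\eta>0$ define $\Phi:\R\to\R$ by $\Phi(0)=0$ and
\[
\Phi'(\lambda)=\frac{\lambda-\lambda^2}{\sqrt{(\lambda-\lambda^2)^2+\eta}} .
\]
Note that $|\Phi'|\leq1$. Denoting the eigenvalues of $S$ by $\lambda_1,\lambda_2$, we compute
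\[
\frac{d}{ds}\tr\Phi(S)=\tr\big(\Phi'(S)S'\big)\geq\sum_{i=1}^2\frac{(\lambda_i-\lambda_i^2)^2}{\sqrt{(\lambda_i-\lambda_i^2)^2+\eta}}-2|E| .
\]
Since $\tr\Phi(S)$ is bounded independently of $s$ and $\eta$, integrating and sending $\eta\to0$ shows that $\int_{s_0}^\infty|S-S^2|\,ds<\infty$. Hence $S'$ is integrable, so $S$ has a limit $\Pi$. Using the integrability of $S-S^2$ once more, we get $\Pi=\Pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We now take $V=V_\ast$, so $u$ is the function from the theorem. By Proposition \ref{decay} (sharp decay), for large $j$ we can apply Proposition \ref{odes} (spectral ODEs) on $[-2^{j+2},-2^{j-2}]$ with $a=C2^{-j}$. This gives matrices $A_j,G_j$ on $[-2^{j+1},-2^{j-1}]$. By \eqref{approx}, they are of size $O(|\tau|^{-1})$, and consecutive ones differ by $O(|\tau|^{-3/2})$ where both are defined. Glue them with a partition of unity in $\tau$ whose derivatives are $O(|\tau|^{-1})$. The resulting matrices $A,G$ are defined for all $\tau\ll0$, and satisfy
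\[
|A|+|G|\leq C|\tau|^{-1},\qquad|\dot A+\sqrt8A^2|+|\dot G|\leq C|\tau|^{-5/2}.
\]
Moreover, for any fixed $k$ and $R$, and $\tau$ negative enough, we have
\begin{equation}\label{final}
\|u-q_A-\ell_G\|_{C^k(B_R)}\leq C_{k,R}|\tau|^{-3/2}.
\end{equation}
Integrating $\dot G$ from $-\infty$ gives $|G|\leq C|\tau|^{-3/2}$. Next, in the variable $s=\log|\tau|$ the bounded matrix $S=\sqrt8\,\tau A$ solves
\[
S'=S-S^2+O(e^{-s/2}).
\]
By Lemma \ref{matrix} (convergence to a projection), it converges to an orthogonal projection $\Pi$. Hence $|\tau|A\to Q:=-\Pi/\sqrt8$, and this constant symmetric matrix has eigenvalues in $\{0,-1/\sqrt8\}$. Multiplying \eqref{final} by $|\tau|$, we conclude that $|\tau|u\to q_Q$ in $C^k(B_R)$. This proves the theorem.
\end{proof}

\begin{remark}
The uniqueness of the axis, which is part of the hypothesis \eqref{tangent}, is not essential. Suppose we only know that every tangent flow at $-\infty$ is some rotation of the bubble-sheet. Then \eqref{start} holds with a cone that is rotated depending on $\tau$, and the case $j=0$ of \eqref{induction} holds by compactness. The proof of Proposition \ref{decay} then shows that the planes $V_j$ converge, and their limit can be taken as $V_\ast$.
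\end{remark}

\end{document}
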